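\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Cfb}{\mathcal C^{\sf fb}}
\newcommand{\Cwo}{\mathcal C^{\sf wo}}
\newcommand{\Pfb}{P^{\sf fb}}
\newcommand{\Pwo}{P^{\sf wo}}
\newcommand{\sfb}[1]{\sigma_{{\sf fb}#1}^2}
\newcommand{\T}{^{\sf T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{When, Where and by How Much Passive Noisy Feedback Enlarges the Capacity Region of a Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ravi, Pillai, Prabhakaran and Wigger found the noise variances for which passive noisy feedback enlarges the capacity region of a two user Gaussian Broadcast Channel (GBC) with independent noises. We solve this problem for any number of users and any jointly Gaussian forward and feedback noises. Let $N_k$ be the noise variance at receiver $k$, and let $Q$ be the covariance matrix of the transmitter's estimate of the forward noises. At every power, feedback leaves the capacity region unchanged if and only if the matrix $[\min(N_j,N_k)]-Q$ is positive semidefinite. We also locate the enlargement. With two users, feedback improves either no boundary point or every boundary point at which both rates are positive. Finally, in the two user model with independent noises, we determine the power saved by feedback up to a factor that depends only on the rates, uniformly over all four noise variances.
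\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hether} feedback is worth having on a broadcast channel depends on how the receivers' noises are related. El Gamal showed that it does not change the capacity region of a physically degraded channel~\cite{EG78,EG81}. For a GBC with independent noises, Ozarow and Leung showed that perfect feedback does enlarge the region~\cite{OL84}, and feedback from one receiver is enough~\cite{Bha08}. With correlated noises and two users, perfect feedback increases the sum capacity at high power unless the channel is physically degraded~\cite{GLSW14}. Gains from noisy or rate limited feedback were obtained in~\cite{SW13,VP13,WW16}, and for more than two users in~\cite{ACL13}.

Noisy passive feedback can nevertheless be useless. Pillai and Prabhakaran~\cite{PP15} proved this for sufficiently noisy feedback from the stronger of two receivers, over a range of nonnegative noise correlations. They asked whether their threshold is tight, and what happens at the other correlations. The closest work to ours is that of Ravi, Pillai, Prabhakaran and Wigger~\cite{RPPW}. For independent forward noises of variances $N_1\le N_2$ and independent feedback noises of variances $\sfb1,\sfb2$, they proved that the capacity region is unchanged exactly when
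\begin{equation}\label{eq:old}
\frac{N_2}{N_1}\ge\Bigl(1+\frac{N_1}{\sfb1}\Bigr)\Bigl(1+\frac{N_2}{\sfb2}\Bigr).
\end{equation}
When \eqref{eq:old} fails, their scheme improves boundary points at which the stronger user has a small rate. The same authors later treated two further two user models~\cite{RPPW21}, one with feedback from intermediate nodes and one with feedback of the sum of the outputs. Both are instances of the model studied here. We know of no exact criterion for three or more users.

This paper goes beyond these results in three directions.
\begin{itemize}
\item We give the exact criterion for $K$ users and arbitrary noise correlations (Theorem~\ref{thm:main}). It answers the question of~\cite{PP15}. It also shows that feedback can help three users although it helps no two of them.
\item We give an explicit test for a prescribed boundary point to be improved (Theorem~\ref{thm:where}). For two users the test is exact at every point with positive rates.
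\item In the model of~\cite{RPPW}, we bound the gain from above and below by multiples of one explicit function of the four variances (Theorem~\ref{thm:size}). This function vanishes exactly when \eqref{eq:old} holds.
\end{itemize}

Our converse combines known ideas. Replacing a channel by a degraded one with the same relevant marginals appears in \cite[Theorem~4]{RPPW}, and optimizing over the noise correlation goes back to Sato~\cite{Sato78}. The genie is that of~\cite{OL84}, and the entropy power argument is that of~\cite{Ber74,EG81}. The main work is in the direct part. As in~\cite{RPPW}, we pair channel uses and send a linear function of the estimated noises in the second use. We replace the zero forcing of~\cite{RPPW} by successive dirty paper coding~\cite{Costa83,CS03}, and encode some of the messages only after the feedback has arrived. Binning has been combined with feedback before, in the digital schemes of~\cite{SW13,WW16}.

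\subsection{Notations}
We write $U^n=(U_1,\dots,U_n)$, and $A\preceq B$ if $B-A$ is positive semidefinite. The all ones vector is $\mathbf 1$. Logarithms are to base $2$, empty sums are $0$ and empty products are $1$. For $v\in\mathbb R^K$ we always denote the tail sums by
\[
t_k=v_k+\dots+v_K,\qquad t_{K+1}=0 .
\]

\subsection{Paper Organization}
Section~\ref{sec:model} contains the model and the three theorems. Section~\ref{sec:more} evaluates the criterion in special cases. The outer bounds are proved in Section~\ref{sec:converse} and the inner bounds in Section~\ref{sec:achieve}. Section~\ref{sec:conc} lists what remains open, and the appendix proves a coding lemma.

\section{Model and Results}\label{sec:model}

There are $K\ge2$ receivers. At time $i$, receiver $k$ observes $Y_{k,i}=X_i+Z_{k,i}$, and the transmitter then learns a finite dimensional vector $F_i$. The pairs $(Z_i,F_i)$, with $Z_i=(Z_{1,i},\dots,Z_{K,i})\T$, are i.i.d.\ copies of a zero mean jointly Gaussian pair $(Z,F)$, whose covariance is arbitrary and may be singular. The messages $W_1,\dots,W_K$ are uniform, independent of each other and independent of the noises. The input $X_i$ is a function of the messages and of $F^{i-1}$, subject to $\sum_{i=1}^n\E X_i^2\le nP$. Receiver $k$ decodes $W_k$ from $Y_k^n$.

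Since the transmitter can subtract its own input, this covers passive feedback of any linear combinations of the outputs in additive Gaussian noise. We order the users so that $N_k=\Var(Z_k)$ satisfies $0<N_1\le\dots\le N_K$, and put $N_0=0$ and $d_k=N_k-N_{k-1}$. Two matrices govern the problem:
\begin{equation}
Q=\Cov(\hat Z),\quad\text{where }\hat Z=\E[Z\mid F],\qquad\text{and}\qquad D=[\min(N_j,N_k)]_{j,k=1}^K .
\end{equation}
The matrix $D$ is the noise covariance of the physically degraded GBC with the given variances, and
\begin{equation}\label{eq:Dform}
v\T Dv=\sum_{k=1}^Kd_kt_k^2 .
\end{equation}
We speak of \emph{independent links} when $F=(Z_k+Z_{{\sf fb}k})_{k=1}^K$, all $2K$ noises are independent, and $\Var(Z_{{\sf fb}k})=\sfb k\in[0,\infty]$. The value $\infty$ means that the link is absent. Then $Q$ is diagonal with entries $q_k=N_k^2/(N_k+\sfb k)$. The model of~\cite{RPPW} is that of two users with independent links.

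\begin{defn}
The capacity region $\Cfb(P)$ is the closure of the set of rate vectors $R=(R_1,\dots,R_K)$ achievable with vanishing average error probability. The least power needed for $R$ is $\Pfb(R)=\inf\{P:R\in\Cfb(P)\}$. Without feedback we write $\Cwo(P)$ and $\Pwo(R)$. The \emph{saving} at $R$ is $\Delta(R)=\Pwo(R)-\Pfb(R)\ge0$.
\end{defn}

Throughout, $\lambda_k=2^{2R_k}$ and $\alpha_k=1-1/\lambda_k$. The superposition coding region~\cite{Ber74,EGK11} can be written as
\begin{equation}\label{eq:wo}
\Cwo(P)=\{R\ge0:\Pwo(R)\le P\},\qquad \Pwo(R)=\sum_{k=1}^Kd_k\lambda_k\cdots\lambda_K-N_K .
\end{equation}
Thus $R$ is a boundary point of $\Cwo(P)$ for $P=\Pwo(R)$. We say that feedback \emph{improves} $R$ if $\Delta(R)>0$. In that case $R+\epsilon\mathbf 1\in\Cfb(P)\setminus\Cwo(P)$ for small $\epsilon>0$. To see this, send at rates $R+\mathbf 1$ without feedback for a fraction $\epsilon$ of the time, and use the cheaper feedback code for $R$ in the remaining time.

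\begin{theorem}\label{thm:main}
For every $K\ge2$ and $P>0$, we have $\Cfb(P)=\Cwo(P)$ if and only if
\begin{equation}\label{eq:main}
Q\preceq D .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:converse} shows that \eqref{eq:main} is sufficient. If it fails, Corollary~\ref{cor:where}(c) below applies to $R=(r,\dots,r,R_K)$, where $r>0$ is small and $R_K>0$ is chosen to make $\Pwo(R)=P$.
\end{IEEEproof}

The next theorem, proved in Section~\ref{sec:where}, locates the enlargement.

\begin{theorem}\label{thm:where}
Let all $R_k$ be positive, let $1\le m\le K-1$, and put $\omega_k=\lambda_{m+1}\cdots\lambda_{k-1}$, so that $\omega_k=1$ for $k\le m+1$. Feedback improves $R$ if some $v\in\mathbb R^K$ satisfies
\begin{equation}\label{eq:test}
v\T Qv>\sum_{k=1}^K\omega_kd_kt_k^2+\sum_{k<m}\frac{N_m-N_k}{\lambda_k-1}\,v_k^2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:where}
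Suppose that $Q\not\preceq D$, and consider vectors $R$ with positive entries.
\begin{enumerate}
\item[(a)] If $K=2$, feedback improves every $R$.
\item[(b)] The same holds for any $K$ if \eqref{eq:main} already fails for the $2\times2$ submatrices of two consecutive users.
\item[(c)] In general there are $\underline r>0$ and $\overline r<\infty$, depending only on $D$ and $Q$, such that feedback improves every $R$ with $R_2+\dots+R_{K-1}<\underline r$, and every $R$ with $R_1,\dots,R_{K-2}>\overline r$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
If $v$ is supported on $\{m,m+1\}$, the right side of \eqref{eq:test} equals $v\T Dv$. This gives (a) and (b). For (c), fix $v$ with $v\T Qv>v\T Dv$. With $m=1$, the right side of \eqref{eq:test} is at most $\lambda_2\cdots\lambda_{K-1}\,v\T Dv$. With $m=K-1$, it is at most $v\T Dv+\sum_{k\le K-2}N_Kv_k^2/(\lambda_k-1)$.
\end{IEEEproof}

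The last theorem measures the gain. For two users with independent links, define
\begin{equation}\label{eq:Gamma}
\eta=\max\Bigl\{0,\;N_1-\sqrt{(N_1-q_1)(N_2-q_2)}\Bigr\},\qquad
\Gamma=\frac{\eta^2}{N_2-N_1+2\eta},
\end{equation}
with $\Gamma=0$ if $\eta=0$. Since $N_k-q_k=N_k/(1+N_k/\sfb k)$, condition \eqref{eq:old} says that $\Gamma=0$.

\begin{theorem}\label{thm:size}
For two users with independent links, any noise variances and any $R_1,R_2>0$,
\begin{equation}\label{eq:size}
\tfrac1{21}\,\lambda_2\min(\alpha_1,\alpha_2)^2\,\Gamma\;\le\;\Delta(R)\;\le\;\lambda_2(\lambda_1-1)\,\Gamma .
\end{equation}
\end{theorem}

The two bounds are proved in Sections~\ref{sec:eval} and~\ref{sec:size}. At fixed rates they give the exact order of the saving. If $N_1<N_2$, it is of order $\eta^2$ just beyond the threshold. If $N_1=N_2$, it is of order $1/\sfb1+1/\sfb2$ when the feedback is very noisy.

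\section{More on the Criterion}\label{sec:more}

In this section, ``useless'' means that $\Cfb(P)=\Cwo(P)$. For two users, \eqref{eq:main} reads
\[
(N_1-Q_{12})^2\le(N_1-Q_{11})(N_2-Q_{22}),
\]
which reduces to \eqref{eq:old} for independent links.

\subsection{Perfect Feedback}
\begin{corollary}
Perfect feedback from all receivers is useless if and only if $\Cov(Z)=D$, that is, if and only if the GBC is physically degraded.
\end{corollary}
\begin{IEEEproof}
Here $Q=\Cov(Z)$, so $D-Q$ has zero diagonal. Such a matrix is positive semidefinite only if it is zero.
\end{IEEEproof}

\subsection{A Single Feedback Signal}
\begin{corollary}\label{cor:single}
Let $F$ be a scalar of positive variance, and put $b_k=\E[Z_kF]$ and $b_0=0$. Feedback is useless if and only if
\[
\sum_{k=1}^K\frac{(b_k-b_{k-1})^2}{d_k}\le\Var(F),
\]
where $0/0=0$ and $x/0=\infty$ for $x>0$.
\end{corollary}
\begin{IEEEproof}
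We have $v\T Qv=\bigl(\sum_kt_k(b_k-b_{k-1})\bigr)^2/\Var(F)$. Compare this with \eqref{eq:Dform} by the Cauchy--Schwarz inequality and its equality case.
\end{IEEEproof}

Take two users whose noises have correlation coefficient $\varrho$, with feedback from receiver~1 only. The condition becomes
\[
(N_2-N_1)\,\sfb1\ge\bigl(N_1-\varrho\sqrt{N_1N_2}\bigr)^2 .
\]
It was shown to be sufficient for $0\le\varrho\le\sqrt{N_1/N_2}$ in~\cite{PP15}. Corollary~\ref{cor:single} shows that it is necessary and sufficient for all $\varrho\in[-1,1]$.

Next take independent links with $(N_1,N_2,N_3)=(1,2,3)$ and feedback from receiver~2 only. Feedback is useless exactly when $\sfb2\ge6$. If only the pair $\{1,2\}$, $\{2,3\}$ or $\{1,3\}$ is served, the threshold is $2$, $4$ or $0$ respectively. So at $\sfb2=5$ feedback helps no pair, but it enlarges the three user region. Theorem~\ref{thm:where} with $v=(-1,2,-1)$ shows that it then improves every positive $R$ with $\lambda_2<9/7$ or $\lambda_1>9/2$.

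\subsection{Independent Links from All Receivers}
\begin{corollary}
Consider independent links with all $\sfb k<\infty$. Put $r_1=N_1$ and, as long as $r_k>q_k$,
\[
r_{k+1}=d_{k+1}-\frac{r_kq_k}{r_k-q_k}.
\]
Feedback is useless if and only if $r_k>q_k$ for all $k<K$, and $r_K\ge q_K$.
\end{corollary}
\begin{IEEEproof}
Take successive Schur complements in $D-Q$. After $k-1$ steps, the $(i,j)$ entry for $i,j\ge k$ is $r_k+\min(N_i,N_j)-N_k-Q_{ij}$. The next pivot is $r_k-q_k$, and the other entries in its row equal $r_k$. For $k<K$, a zero pivot contradicts semidefiniteness, because then $r_k=q_k>0$.
\end{IEEEproof}

\section{Outer Bounds (Converse to Theorems~\ref{thm:main} and~\ref{thm:size})}\label{sec:converse}

\subsection{An Outer Bound for Each Coupling of the Noises}
\begin{lemma}\label{lem:outer}
Let $\Sigma\succeq Q$ be a symmetric matrix with diagonal $(N_1,\dots,N_K)$. Put $\tilde N_0=0$ and
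\begin{equation}\label{eq:Ntilde}
\tilde N_k=\min\{v\T\Sigma v:\ v_1=\dots=v_{k-1}=0,\ \mathbf 1\T v=1\},
\end{equation}
and suppose that $\tilde N_1>0$. Then every $R\in\Cfb(P)$ satisfies
\begin{equation}\label{eq:outer}
\sum_{k=1}^K(\tilde N_k-\tilde N_{k-1})\lambda_k\cdots\lambda_K\le P+N_K .
\end{equation}
\end{lemma}
\begin{IEEEproof}
For a fixed code, the power depends only on the law of $F$. The error probability of receiver $k$ depends only on the law of $(Z_k,F)$. These laws are unchanged if we replace $Z$ by $\hat Z$ plus an $\mathcal N(0,\Sigma-Q)$ vector independent of $F$. We may therefore assume that $\Cov(Z)=\Sigma$.

Let $\tilde Z_k=v\T Z$ for a minimizer $v$ in \eqref{eq:Ntilde}. By optimality, $\tilde Z_k$ is uncorrelated with the differences $Z_j-Z_k$, $j>k$, and hence independent of them. The outputs $(Y_k,\dots,Y_K)$ are in one to one linear correspondence with $X+\tilde Z_k$ together with these differences. Note also that $\tilde N_1\le\dots\le\tilde N_K=N_K$.

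Define $U_{k,i}=(W_{k+1},\dots,W_K,Y_k^{i-1},\dots,Y_K^{i-1})$ for $k\ge1$, and $U_{0,i}=(U_{1,i},W_1,X_i)$. Then $U_{k-1,i}$ contains $(U_{k,i},W_k)$, and $Z_i$ is independent of $U_{0,i}$. For an achievable $R$, Fano's inequality gives some $\epsilon_n\to0$ with
\begin{align*}
n(R_k-\epsilon_n)&\le I(W_k;Y_k^n,\dots,Y_K^n\mid W_{k+1},\dots,W_K)\\
&=\sum_{i=1}^nI(W_k;X_i+\tilde Z_{k,i}\mid U_{k,i})\\
&\le\sum_{i=1}^n\bigl[h(X_i+\tilde Z_{k,i}\mid U_{k,i})-h(X_i+\tilde Z_{k,i}\mid U_{k-1,i})\bigr].
\end{align*}
The equality holds because the noise differences at time $i$ are independent of $(U_{0,i},\tilde Z_{k,i})$.

Let $T$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Write $X=X_T$, $\tilde Z_k=\tilde Z_{k,T}$ and $U_k=(U_{k,T},T)$. Put $\nu_0=0$ and $\nu_k=2^{2h(X+\tilde Z_k|U_k)}/(2\pi e)$. Each $\tilde Z_k$ is Gaussian and independent of $(X,U_0)$. The conditional entropy power inequality~\cite[Sec.~2.2]{EGK11} states that
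\[
2^{2h(A+B|U)}\ge2^{2h(A|U)}+2^{2h(B|U)}
\]
when $A$ and $B$ are independent given $U$. For $k\ge2$, split $\tilde Z_k$ in distribution into independent Gaussians of variances $\tilde N_{k-1}$ and $\tilde N_k-\tilde N_{k-1}$. This yields
\[
2^{2h(X+\tilde Z_k|U_{k-1})}/(2\pi e)\ge\nu_{k-1}+\tilde N_k-\tilde N_{k-1},
\]
and for $k=1$ the same relation holds with equality. Hence $\nu_k\ge2^{2(R_k-\epsilon_n)}(\nu_{k-1}+\tilde N_k-\tilde N_{k-1})$. Iterate this bound, use $\nu_K\le P+N_K$, and let $n\to\infty$.
\end{IEEEproof}

\subsection{Two Choices of Coupling}\label{sec:eval}
If $Q\preceq D$, take $\Sigma=D$. Every $v$ allowed in \eqref{eq:Ntilde} has $t_1=\dots=t_k=1$, so \eqref{eq:Dform} gives $\tilde N_k=N_k$. Then \eqref{eq:outer} coincides with \eqref{eq:wo}. This proves the converse part of Theorem~\ref{thm:main}.

In the setting of Theorem~\ref{thm:size}, take
\begin{equation}\label{eq:Sigma}
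\Sigma=\begin{pmatrix}N_1&N_1-\eta\\N_1-\eta&N_2\end{pmatrix}.
\end{equation}
We have $\Sigma\succeq Q$, since $0\le N_1-\eta\le\sqrt{(N_1-q_1)(N_2-q_2)}$. Moreover,
\[
\tilde N_1=\min_{x}\bigl[N_1-2\eta x+(d_2+2\eta)x^2\bigr]=N_1-\Gamma ,
\]
which is positive because $\Gamma\le\eta/2\le N_1/2$. Now \eqref{eq:outer} reads $P\ge\Pwo(R)-\lambda_2(\lambda_1-1)\Gamma$. This is the upper bound in \eqref{eq:size}.

\section{Dirty Paper Schemes with Linear Feedback\\(Direct Part to Theorems~\ref{thm:main},~\ref{thm:where} and~\ref{thm:size})}\label{sec:achieve}

\subsection{A Two Block Coding Scheme}

We use a form of Costa's theorem~\cite{Costa83} in which the codewords are exactly i.i.d. Consider an ordered finite list of independent zero mean Gaussian variables, called \emph{streams}. Let $\Xi$ be a zero mean noise vector with finite second moments, independent of the streams. To each stream $S$, of variance $p>0$, attach an observation vector
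\[
Y=bS+T+V .
\]
Here $b$ is a constant vector, and the \emph{state} $T$ is a linear function of $\Xi$ and the earlier streams. The \emph{noise} $V$ is a linear function of $\Xi$ and the later streams, with nonsingular covariance $C$.

\begin{lemma}\label{lem:dpc}
Let $\Xi^n$ be i.i.d., and give each stream an independent message of at most $2^{nr}$ values, where its rate $r$ satisfies
\begin{equation}\label{eq:dpc}
r<\frac12\log\frac{\det(C+p\,bb\T)}{\det C}.
\end{equation}
There are codes using shared randomness with the following properties. Each codeword $S^n$ is computed from its message and its state sequence $T^n$. The codewords and $\Xi^n$ are jointly i.i.d.\ with the law described above. Each message is recovered from its own $Y^n$ with error probability tending to zero.
\end{lemma}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

Fix $R$ with positive entries. Let $P_1,\dots,P_K$ be the superposition coding powers for $R$, and let $z_k=P_1+\dots+P_k$. With $y_k=N_k+z_k$ and $\bar y_k=N_k+z_{k-1}=y_{k-1}+d_k$, these powers satisfy
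\begin{equation}\label{eq:y}
y_k=\lambda_k\bar y_k=\sum_{j\le k}d_j\lambda_j\cdots\lambda_k,\qquad P_k=\alpha_ky_k,\qquad z_K=\Pwo(R).
\end{equation}

The scheme occupies two blocks of $n$ channel uses. We pair the $i$th uses of the two blocks and drop the index $i$. Primes refer to the second block. The parameters are an index $m\in\{1,\dots,K-1\}$, vectors $c,a\in\mathbb R^K$, and powers $P_k'>0$ with partial sums $z_k'$. User $k$ has two streams, $S_k\sim\mathcal N(0,P_k)$ and $S_k'\sim\mathcal N(0,P_k')$. The inputs are
\begin{equation}
X=\sum_{k=1}^KS_k,\qquad X'=G_K+\sum_{k=1}^KS_k',\qquad\text{where}\quad G_k=c\T\hat Z+\sum_{j\le k}a_jS_j .
\end{equation}
Here $\hat Z$ is the estimate of the noise in the first block. We apply Lemma~\ref{lem:dpc} with $\Xi=(Z,Z',\hat Z)$ and the order
\[
\underbrace{S_K,S_K',\dots,S_{m+1},S_{m+1}',\ S_m,\dots,S_1}_{\text{early}},\quad\underbrace{S_m',\dots,S_1'}_{\text{late}} .
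\]
An early stream of user $k$ is decoded from $(Y_k,Y_k')$. Its state is the contribution of the preceding streams, and the term $c\T\hat Z$ counts as noise. A late stream $S_k'$ is decoded from $Y_k'$ alone, with state $X'-(S_1'+\dots+S_k')$. The early streams are encoded before the first block and the late streams between the blocks, so the scheme is causal.

To compute the rates, put $g=Qc$, $g_0=0$ and $u_k=g_k-g_{k-1}$. Since $\E[\hat ZZ\T]=Q$, we have
\begin{align*}
\bar\tau_k&:=\Cov\Bigl(G_{k-1},\,Z_k+\sum_{j<k}S_j\Bigr)=g_k+\sum_{j<k}a_jP_j,\\
\tau_k&:=\Cov\Bigl(G_k,\,Z_k+\sum_{j\le k}S_j\Bigr)=\bar\tau_k+a_kP_k .
\end{align*}
In particular $\bar\tau_k=\tau_{k-1}+u_k$, where $\tau_0=0$. Define also
\begin{equation}\label{eq:kz}
\kappa_k=\Var(G_{k-1})-\frac{\bar\tau_k^2}{\bar y_k},\qquad
\zeta_k=\frac{\alpha_k}{\bar y_k}(\bar\tau_k-a_k\bar y_k)^2=\frac{\bar y_k}{\alpha_k}\Bigl(\frac{\tau_k}{y_k}-\frac{\bar\tau_k}{\bar y_k}\Bigr)^2 .
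\end{equation}
Both are nonnegative, the first by the Cauchy--Schwarz inequality. For all real $x$,
\begin{equation}\label{eq:id}
\bar y_kx^2+P_ka_k^2-\frac{(\bar y_kx+P_ka_k)^2}{y_k}=\alpha_k\bar y_k(x-a_k)^2 .
\end{equation}
Taking $x=\bar\tau_k/\bar y_k$ gives
\begin{equation}\label{eq:resid}
\Var(G_k)-\tau_k^2/y_k=\kappa_k+\zeta_k .
\end{equation}

Let $l=\max(k,m)$. The stream $S_k$ has $b=(1,a_k)\T$ and noise
\[
V=\Bigl(Z_k+\sum_{j<k}S_j,\ \ Z_k'+G_{k-1}+\sum_{j\le l}S_j'\Bigr).
\]
Thus $\det C=\bar y_k(N_k+z_l'+\kappa_k)$. By \eqref{eq:resid}, adding the signal changes this to $y_k(N_k+z_l'+\kappa_k+\zeta_k)$. The streams $S_k'$ are handled in the same way, and the determinant ratios in \eqref{eq:dpc} are
\begin{align}
S_k:&\quad\lambda_k\,\frac{N_k+z_l'+\kappa_k+\zeta_k}{N_k+z_l'+\kappa_k},\label{eq:r1}\\
S_k'\ (k>m):&\quad\frac{N_k+z_k'+\kappa_k}{N_k+z_{k-1}'+\kappa_k},\label{eq:r2}\\
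S_k'\ (k\le m):&\quad\frac{N_k+z_k'}{N_k+z_{k-1}'}.\label{eq:r3}
\end{align}
Over $2n$ channel uses, user $k$ attains every rate below $R_k$ if the product of its two ratios is at least $\lambda_k^2$.

The shared randomness can be removed. Let $\bar P=\frac12\E[X^2+X'^2]$ and $P>\bar P$. By Markov's inequality, the realizations of the shared randomness whose code has power at most $P$ have probability at least $1-\bar P/P$. For large $n$, one of these also has small error probability. Therefore $\Pfb(R)\le\bar P$ whenever all $K$ products are large enough.

\begin{lemma}\label{lem:save}
Suppose that $\tau_K=0$, and that $P_1',\dots,P_m'>0$ satisfy
\begin{align}
\frac{N_k+z_k'}{N_k+z_{k-1}'}\Bigl(1+\frac{\zeta_k}{N_k+z_m'+\kappa_k}\Bigr)&\ge\lambda_k&&(k\le m),\label{eq:A}\\
(\lambda_k-1)(N_k+z_m')&>\zeta_k&&(k>m).\label{eq:B}
\end{align}
Then $\Delta(R)\ge\frac12\lambda_{m+1}\cdots\lambda_K\,J$, where
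\begin{equation}\label{eq:J}
J=z_m-z_m'-\kappa_m-\zeta_m+\sum_{k>m}\frac1{\omega_k}\Bigl(\frac{\bar\tau_k^2}{\bar y_k}-\frac{\tau_{k-1}^2}{y_{k-1}}\Bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Users $k\le m$ attain their rates by \eqref{eq:r1}, \eqref{eq:r3} and \eqref{eq:A}. For $k=m+1,\dots,K$ in turn, set
\[
P_k'=(\lambda_k-1)(N_k+z_{k-1}'+\kappa_k)-\zeta_k ,
\]
which is positive by \eqref{eq:B}. Then $N_k+z_k'+\kappa_k+\zeta_k=\lambda_k(N_k+z_{k-1}'+\kappa_k)$, so the product of \eqref{eq:r1} and \eqref{eq:r2} is $\lambda_k^2$.

Put $\pi_k=z_k-z_k'-\kappa_k-\zeta_k$. Subtracting the last identity from $y_k=\lambda_k\bar y_k$, and using \eqref{eq:kz} and \eqref{eq:resid}, we get for $k>m$
\[
\pi_k=\lambda_k(z_{k-1}-z_{k-1}'-\kappa_k)=\lambda_k\Bigl(\pi_{k-1}+\frac{\bar\tau_k^2}{\bar y_k}-\frac{\tau_{k-1}^2}{y_{k-1}}\Bigr).
\]
Hence $\pi_K=\lambda_{m+1}\cdots\lambda_KJ$. Finally $\E X^2=z_K$. Since $\tau_K=0$, \eqref{eq:resid} gives $\E X'^2=z_K'+\kappa_K+\zeta_K=z_K-\pi_K$. So $\bar P=\Pwo(R)-\pi_K/2$.
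\end{IEEEproof}

We shall bound $J$ with the inequality $x^2/B\ge2wx-w^2B$, valid for $B>0$. For instance, if $\tau_{k-1}=wy_{k-1}$, it gives
\begin{equation}\label{eq:tangent}
\frac{\bar\tau_k^2}{\bar y_k}-\frac{\tau_{k-1}^2}{y_{k-1}}\ge2w(wy_{k-1}+u_k)-w^2(y_{k-1}+d_k)-w^2y_{k-1}=2wu_k-d_kw^2 .
\end{equation}

\subsection{Improving a Prescribed Boundary Point}\label{sec:where}

We now prove Theorem~\ref{thm:where}. Both sides of \eqref{eq:test} are quadratic in $v$. We may therefore take $v=\delta v^0$, where $v^0$ is a fixed solution and $\delta\to0$. Choose $c=v$ and
\[
a_k=t_k-v_k/\alpha_k\qquad(k<m).
\]
For $k=m,\dots,K$ in turn, choose $a_k$ so that $\tau_k=\omega_{k+1}t_{k+1}y_k$. In particular $\tau_K=0$. All $a_k$, $\tau_k$ and $\bar\tau_k$ are proportional to $\delta$, and all $\kappa_k$ and $\zeta_k$ to $\delta^2$.

\emph{Step 1: the late streams.} For $k\le m$, put
\[
\lambda_k'=\lambda_k\Big/\Bigl(1+\frac{\zeta_k}{N_k+z_m+\kappa_k}\Bigr),
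\]
and define $P_k'$ by $N_k+z_k'=\lambda_k'(N_k+z_{k-1}')$. For small $\delta$ we have $1<\lambda_k'\le\lambda_k$. Hence $P_k'>0$ and $z_m'\le z_m$, which implies \eqref{eq:A}. Condition \eqref{eq:B} also holds for small $\delta$. Expanding $N_m+z_m'=\sum_{j\le m}d_j\lambda_j'\cdots\lambda_m'$ and using \eqref{eq:y}, we obtain
\[
z_m-z_m'=\sum_{k\le m}\theta_k\zeta_k+O(\delta^4),\qquad\theta_k=\frac{y_k\lambda_{k+1}\cdots\lambda_m}{N_k+z_m}.
\]
As $\theta_m=1$, this gives
\begin{equation}\label{eq:pim}
z_m-z_m'-\kappa_m-\zeta_m=\sum_{k<m}(\theta_k\zeta_k-a_k^2P_k)+\frac{\bar\tau_m^2}{\bar y_m}-v\T Qv+O(\delta^4).
\end{equation}

\emph{Step 2: users $1,\dots,m$.} Let $k<m$, and put $\ell_k=(N_m-N_k)/(\lambda_k-1)$. By \eqref{eq:y},
\[
N_k+z_m\le y_m\le(y_k+N_m-N_k)\lambda_{k+1}\cdots\lambda_m .
\]
Thus $1/\theta_k\le1+(N_m-N_k)/y_k$, and so $\bar y_k/(\alpha_k\theta_k)\le\bar y_k/\alpha_k+\ell_k$. It follows from \eqref{eq:kz} that
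\begin{equation}\label{eq:low}
\theta_k\zeta_k\ge2v_k(\bar\tau_k-a_k\bar y_k)-v_k^2\,\bar y_k/\alpha_k-\ell_kv_k^2 .
\end{equation}
Our choice of $a_k$ makes $\bar y_kt_k+P_ka_k=y_kt_{k+1}$. This relation, and \eqref{eq:id} at $x=t_k$, give
\[
v_k\bar y_k=P_k(t_{k+1}-a_k),\qquad v_k^2\,\bar y_k/\alpha_k=\bar y_kt_k^2+P_ka_k^2-y_kt_{k+1}^2 .
\]
Substitute these in \eqref{eq:low}, and write $L_k=2t_k\bar\tau_k-t_k^2\bar y_k$. We get
\begin{align*}
\theta_k\zeta_k-a_k^2P_k+\ell_kv_k^2&\ge2v_k\bar\tau_k-2a_kP_kt_{k+1}-\bar y_kt_k^2+y_kt_{k+1}^2\\
&=L_k-(2t_{k+1}\tau_k-t_{k+1}^2y_k)\\
&=L_k-L_{k+1}+2t_{k+1}u_{k+1}-d_{k+1}t_{k+1}^2 .
\end{align*}
Sum over $k<m$, and note that $\bar\tau_m^2/\bar y_m\ge L_m$ and $L_1=2t_1u_1-d_1t_1^2$. Then \eqref{eq:pim} is at least
\[
\sum_{k\le m}(2t_ku_k-d_kt_k^2)-\sum_{k<m}\ell_kv_k^2-v\T Qv-O(\delta^4).
\]

\emph{Step 3: the remaining users.} For $k>m$, apply \eqref{eq:tangent} with $w=\omega_kt_k$. The $k$th term of the sum in \eqref{eq:J} is then at least $2t_ku_k-\omega_kd_kt_k^2$. Summation by parts gives $\sum_kt_ku_k=v\T g=v\T Qv$. Altogether,
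\[
J\ge v\T Qv-\sum_{k=1}^K\omega_kd_kt_k^2-\sum_{k<m}\ell_kv_k^2-O(\delta^4).
\]
By \eqref{eq:test}, the main term is a positive multiple of $\delta^2$. So $J>0$ for small $\delta$, and Lemma~\ref{lem:save} gives $\Delta(R)>0$. This proves Theorem~\ref{thm:where} and completes the proof of Theorem~\ref{thm:main}.

The argument used $F$ only through the second moments of $\hat Z=\E[Z\mid F]$. Theorem~\ref{thm:where} therefore remains true when $F$ is not Gaussian, for example when the feedback links have non-Gaussian additive noise.

\subsection{A Uniform Lower Bound on the Saving}\label{sec:size}

It remains to prove the lower bound in \eqref{eq:size}, for which we may assume $\eta>0$. Take $K=2$ and $m=1$. Put $\alpha=\min(\alpha_1,\alpha_2)$, $\epsilon=\alpha^2/9$ and $\beta=d_2+2\eta$. Then $\Gamma=\eta^2/\beta$, $\eta\le\beta/2$ and $\eta\le N_1$.

\emph{Step 1: parameters.} With $\Sigma$ as in \eqref{eq:Sigma}, the matrix $\Sigma-Q$ is singular and has nonnegative entries. It thus has a nonzero null vector $c=(-x_1,x_2)\T$ with $x_1,x_2\ge0$. Write $x=x_1+x_2$, and scale $c$ so that
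\begin{equation}\label{eq:norm}
2\eta x_1x_2+\eta^2x_2^2/N_1+\Gamma x^2=\epsilon\Gamma .
\end{equation}
In particular $x\le\alpha/3$. From $Qc=\Sigma c$ we find
\[
\frac{g_1}{N_1}=x_2-x_1-\frac{\eta x_2}{N_1},\qquad u_2=d_2x_2+\eta x,\qquad\kappa_1=x_2^2\Bigl(\beta-\frac{\eta^2}{N_1}\Bigr).
\]
Put $w=x_2+\eta x/\beta$, and choose $a_1,a_2$ so that $\tau_1=wy_1$ and $\tau_2=0$. By \eqref{eq:kz},
\[
\zeta_1=\frac{N_1s^2}{\alpha_1},\qquad\text{where}\quad s=w-\frac{g_1}{N_1}=x_1+\frac{\eta x_2}{N_1}+\frac{\eta x}{\beta}.
\]
Both $s$ and $w$ lie in $[0,3x/2]$, so $\zeta_1\le\alpha_1N_1/4\le P_1/4$. Finally set
\[
P_1'=P_1-\zeta_1+\zeta_1\kappa_1/N_1\ \ge\ \tfrac34P_1 .
\]

\emph{Step 2: the hypotheses of Lemma~\ref{lem:save}.} With $y_1'=N_1+P_1'$,
\[
y_1'\Bigl(1+\frac{\zeta_1}{y_1'+\kappa_1}\Bigr)=y_1'+\zeta_1-\frac{\zeta_1\kappa_1}{y_1'+\kappa_1}\ge y_1'+\zeta_1-\frac{\zeta_1\kappa_1}{N_1}=\lambda_1N_1 ,
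\]
which is \eqref{eq:A}. Next, $0\le\bar\tau_2=wy_1+u_2\le\frac32xy_1+(d_2+\eta)x\le\frac52x\bar y_2$. Therefore
\[
\zeta_2=\frac{\bar\tau_2^2}{\alpha_2\bar y_2}\le\frac{25}{36}\alpha_2\bar y_2<\frac34\alpha_2\bar y_2\le(\lambda_2-1)(N_2+P_1'),
\]
which is \eqref{eq:B}.

\emph{Step 3: the saving.} By \eqref{eq:J} and \eqref{eq:tangent},
\[
J\ge(2wu_2-d_2w^2-\kappa_1)-\zeta_1\kappa_1/N_1 .
\]
Direct substitution and \eqref{eq:norm} give
\[
2wu_2-d_2w^2-\kappa_1=2\eta x_1x_2+\frac{\eta^2x_2^2}{N_1}+\Bigl(2-\frac{d_2}\beta\Bigr)\Gamma x^2\ge\epsilon\Gamma .
\]
Again by \eqref{eq:norm}, we have $\eta x_2s=\eta x_1x_2+\eta^2x_2^2/N_1+\Gamma x_2x\le\epsilon\Gamma$. Hence
\[
\frac{\zeta_1\kappa_1}{N_1}\le\frac{\beta x_2^2s^2}{\alpha_1}=\frac{(\eta x_2s)^2}{\alpha_1\Gamma}\le\frac{\epsilon^2\Gamma}{\alpha_1}\le\frac{\epsilon\Gamma}9 .
\]
So $J\ge\frac89\epsilon\Gamma$, and Lemma~\ref{lem:save} yields $\Delta(R)\ge\frac4{81}\lambda_2\alpha^2\Gamma$. Since $\frac4{81}>\frac1{21}$, Theorem~\ref{thm:size} is proved.

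\section{Conclusion}\label{sec:conc}

Passive Gaussian feedback is useless on a scalar GBC exactly when $Q\preceq D$, for any number of users and at any power. In words, it is useless exactly when the receivers' noises can be coupled into a physically degraded channel without changing the joint law of any one of them with the feedback. For two users, failure of this condition improves every boundary point with positive rates. With independent links, the saving is of order $\Gamma$.

Two questions remain open. For $K\ge3$, we have not shown that the test in Theorem~\ref{thm:where} is necessary, and we do not know whether $Q\not\preceq D$ forces an improvement at every point with positive rates. Also, Theorem~\ref{thm:size} leaves a rate dependent factor between its bounds, so the enlarged region itself is still unknown.

\appendices
\section{Proof of Lemma~\ref{lem:dpc}}

We use the conditional Poisson matching lemma of Li and Anantharam \cite[Definition~1 and Lemma~2]{LA21}, following their proof of the Gelfand--Pinsker theorem. Let $\mu$ be a $\sigma$-finite measure on a Polish space $\mathcal U$. Let $\Pi$ be a Poisson process on $\mathcal U\times[0,\infty)$ with intensity $\mu\times\text{Lebesgue}$. For a probability density $f$ with respect to $\mu$, let $\Pi[f]$ be the first coordinate of the point $(u,s)$ of $\Pi$ that minimizes $s/f(u)$. Suppose that $H$ is independent of $\Pi$, that $A=\Pi[f_H]$, and that $B$ is a function of $(H,A)$. Here $f_H$, and $\tilde f_B$ below, are measurable families of densities. Then $A$ has conditional density $f_H$ given $H$, and
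\begin{equation}\label{eq:pml}
\Pr\bigl(\Pi[\tilde f_B]\ne A\bigr)\le\E\min\{1,f_H(A)/\tilde f_B(A)\}.
\end{equation}

Give each stream its own independent Poisson process. For a stream with $M$ messages, take $\mathcal U=\mathbb R^n\times\{1,\dots,M\}$, with $\mu$ the product of Lebesgue and counting measure. Let $\ell\,(bS+V)$ be the best linear estimate of $S$ from $bS+V$, where $\ell$ is a row vector. Since $S$ and $V$ are independent, its error variance is
\[
p_0=p\,\det C/\det(C+p\,bb\T).
\]
Write $\phi_p$ for the $\mathcal N(0,p)$ density. Given its message $W$ and its state $T^n$, the encoder computes $A=(U^n,W)=\Pi[f]$ and sets $S_i=U_i-\ell T_i$. The decoder outputs the message coordinate of $\Pi[\tilde f]$. The two densities are
\[
f(u^n,j)=\mathbb 1\{j=W\}\prod_{i=1}^n\phi_p(u_i-\ell T_i),\qquad
\tilde f(u^n,j)=\frac1M\prod_{i=1}^n\phi_{p_0}(u_i-\ell Y_i).
\]

Let $H$ consist of all the messages, $\Xi^n$, and the Poisson processes of all the other streams. Then $H$ is independent of $\Pi$, and it determines the earlier codewords and $T^n$. Given $H$, the codeword $S^n$ is i.i.d.\ $\mathcal N(0,p)$. It is therefore independent of $\Xi^n$ and of the earlier codewords. By induction along the list, the joint law is as claimed.

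The later codewords depend on $\Pi$ only through $S^n$. So $Y^n$ is a function of $(H,A)$, and \eqref{eq:pml} applies with $B=Y^n$. Now $U_i-\ell Y_i=S_i-\ell(bS_i+V_i)$ has second moment $p_0$. By the law of large numbers,
\[
\frac1n\sum_{i=1}^n\log\frac{\phi_p(S_i)}{\phi_{p_0}(U_i-\ell Y_i)}\longrightarrow-\frac12\log\frac p{p_0}\quad\text{in probability}.
\]
If $M\le2^{nr}$ with $r<\frac12\log(p/p_0)$, then $f(A)/\tilde f(A)\to0$ in probability. The right side of \eqref{eq:pml} then tends to zero, which proves the lemma.

\end{document}
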